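# Real vs. Ideal Billiards: Sum Rules for the Eigenvalues of a Stadium with Imperfect Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how imperfections of the wall enter the length spectrum of a plane Dirichlet billiard, such as the Bunimovich stadium, at wave number $k$. The imperfections have depth $\delta$ and stay away from the corners, but are otherwise arbitrary. First-order level shifts reproduce the length spectrum up to $O(k^3\delta^2\log k)$, and at short lengths the first-order term vanishes. It follows that the levels of a cavity with bounded curvature obey sum rules that contain no geometric parameter. The error is $O(k^{-1+\epsilon})$, and it is $O(k^{-2+\epsilon})$ if the curvature has bounded variation. The latter case covers stadia with arbitrarily smoothed junctions and inexact corner angles. For these, a missed level equals a fixed weighted mean of the observed levels up to $O(k^{-1+\epsilon})$ mean spacings. No reference spectrum is needed.

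## I. Introduction

Flat microwave resonators obey the same equation as quantum billiards. They have become a standard testing ground [1] for the link between classical chaos and random matrix statistics [2]. Theory deals with an *ideal* shape, whereas the wall of a *real* resonator is never known exactly.

Alt et al. [3] examined this difference for a quarter stadium. They compared measured and computed levels one by one, which displays a missed level as a step. They also found the spacing distribution and the length spectrum to be hardly affected by the imperfections. These findings are empirical, and the completeness test needs a computed reference spectrum.

Other work on missed levels either estimates their fraction [4,5] or locates a single one roughly, from a step in the staircase function [4,6]. Bohigas and Pato [4] call the location of one missed level the most ambitious goal. They also report Dyson's suggestion that a spectrum might act as an error-correcting code. Rigorous completeness tests exist for the zeros of the zeta function [7] and for hyperbolic surfaces [8], where exact formulas are available.

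For a billiard the natural substitute is the gap in the length spectrum below the shortest periodic orbit, which also makes the number variance saturate [9]. Such a gap is known for smooth walls [10] and for polygons [11]. For irregular walls the results known to us are too coarse to see one level:

- The remainder in Weyl's law is $O(k\log k)$ on Lipschitz domains [12]. Two-term formulas leave $o(k)$, on average for Lipschitz walls [13] and pointwise for smooth ones [14].
- Stability estimates [15] are at best linear in the displacement $\delta$ of the wall, which can move a level by $k^2\delta$ spacings.
- The treatments of bumpy and tilted walls in [16] are semiclassical approximations.

In this paper we prove that arbitrary roughness enters the gap only at second order (Theorem 1). Up to logarithms, this raises the depth at which a single level can be detected from $k^{-2}$ to $k^{-3/2}$. We deduce sum rules for walls of low regularity (Theorem 2). With them we recover missed levels to a vanishing fraction of the mean spacing (Theorem 3).

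Section II describes the cavities, and Sec. III contains the estimates. The results on length spectra and missed levels follow in Sec. IV.

## II. Cavities and filters

For a bounded open set $\Omega\subset\mathbb R^2$, let $H_\Omega$ be the Dirichlet Laplacian and $k_j^2$ its eigenvalues. We fix $M\ge1$ and $0<\epsilon\le1/4$. The wave number $k$ is large, and $\mu=k^{1-\epsilon}$.

An *$M$-wall* is a Jordan curve of length at most $M$ with two properties.

- It consists of $C^{1,1}$ arcs of length at least $1/M$ and curvature $|\kappa|\le M$. Their end points are the *vertices*. There may be none.
- Any two of its points are joined along the curve by a path at most $M$ times as long as their distance.

A *template* $D$ is the interior of an $M$-wall whose arcs satisfy

$$|\partial_s^j\kappa|\le M_j\,\mu^j,\qquad j=1,2,\dots\tag{1}$$

It may depend on $k$ and may undulate on scales just above the wavelength. We write $d(x)$ for the distance to $\partial D$.

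A *rough cavity* is any open set $\Omega\subset D$ such that $E=D\setminus\Omega$ lies in $\{d\le\delta\}$ and has distance at least $1/M$ from the vertices. No regularity of $E$ is assumed. We require $\delta\le1/(k\log^2k)$ and put

$$E^*=\{x\in D:\operatorname{dist}(x,E)<d(x)/2\},\qquad\sigma=|E^*|.\tag{2}$$

Then $d\le2\delta$ on $E^*$, so $\sigma\le C\delta$. Outward bulges are covered by choosing a slightly larger template.

A *filter* is a function $h(x)=\int\hat h(t)e^{-itx}dt$ with $\hat h\in C_c^\infty(0,T)$ for some $T$. For complex $z$ and all $N$,

$$|h(z)|\le C_N(1+|z|)^{-N}e^{T\max(\operatorname{Im}z,0)}.\tag{3}$$

The functions $h'$, $xh$ and one antiderivative of $h$ are again filters, with the same $T$. We study

$$S_\Omega(k)=\sum_jh(k_j-k).\tag{4}$$

For $h(x)=w(x)e^{-itx}$ this is the length spectrum of [3] at length $t$, taken with a smooth window $w$. The Weyl part need not be subtracted, because all moments of $h$ vanish. A single level near $k$ contributes a term of order one.

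Constants may depend on $M$, the $M_j$, $\epsilon$, and the support and seminorms of $\hat h$. They do not depend on $k$ or on the cavity. A quantity is *negligible* if it is $O(k^{-N})$ for every $N$. By domain monotonicity there are at most $Cx^2$ levels below $x$.

Two standard facts will be used. First, $\cos(t\sqrt H)$ has propagation speed at most one on any open set, and

$$G(z)=(H-z^2)^{-1}=\frac iz\int_0^\infty e^{izt}\cos(t\sqrt H)\,dt,\qquad\operatorname{Im}z>0.\tag{5}$$

Second, let $\Lambda\ge k$, and let $x\in D$ have distance at least $1/(4M)$ from the vertices. By (1), the wall near $x$ is uniformly smooth after magnification by $\Lambda$. Elliptic regularity [17] therefore gives, for $u$ in the domain of all powers of $H_D$,

$$|\nabla^ju(x)|\le C_j\Lambda^{j+1}\sum_{l\le j+1}\|(H_D/\Lambda^2)^lu\|_{L^2(D\cap\{|y-x|<1/\Lambda\})}.\tag{6}$$

## III. Analytical calculations

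### A. The template

We associate two even entire functions with a filter:

$$F(x)=h(x-k)+h(-x-k),\qquad F_1(x)=(x^2+k^2)^2\,\frac{F'(x)}{2x}.$$

**Lemma 1.** *There is $T_0=T_0(M)>0$ such that the following holds for every template and every* short *filter, meaning one with $T\le T_0$.*

*(a) $S_D(k)$ is negligible.*

*(b) Let $p\in\partial D$ have distance at least $1/(2M)$ from the vertices. If $\chi_p$ is the indicator of a disc of radius $Ck^{-1/2}$ about $p$, then $\|\chi_pF_1(\sqrt{H_D})\chi_p\|$ is negligible.*

The proof uses complex scaling with a truncated Taylor series, an idea that goes back to [18].

*Proof. Step 1: reduction to a sector.* Use polar coordinates about a wall point $p$. Near $p$ the template has the form $\varphi_0(r)<\varphi<\alpha+\varphi_1(r)$. Here $\varphi_i(0)=0$, and $\alpha$ is bounded away from $0$ and $2\pi$.

Put $\mathcal D=r\partial_r$, and let $\vartheta=O(r)$ be the angle between an arc and the radius. Then

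$$\mathcal D\varphi_i=\tan\vartheta,\qquad\mathcal D\vartheta=\pm r\kappa/\cos\vartheta-\tan\vartheta.$$

Induction with (1) gives $|\mathcal D^j\varphi_i|\le C_jr\mu^{\max(j-2,0)}$. For $j\le2$ the constants depend only on $M$.

Cut off the $\varphi_i$ smoothly between $r_1$ and $2r_1$. This defines an unbounded domain $\tilde D$ that agrees with $D$ for $r<r_1$. It is the image of the sector $\Gamma=\{0<\varphi<\alpha\}$ under

$$(r,\varphi)\mapsto(r,\varphi+\beta),\qquad\beta=(1-\varphi/\alpha)\varphi_0+(\varphi/\alpha)\varphi_1.$$

On $\Gamma$ the energy is $\int a\nabla u\cdot\nabla\bar u$ and the squared norm is $\int m|u|^2$. Here $m=1+\partial_\varphi\beta$. In the polar frame, the real symmetric matrix $a$ is a smooth function of $\partial_\varphi\beta$ and $\mathcal D\beta$. For small $r_1$ we obtain

$$|a-1|,\ |m-1|,\ |\mathcal Da|,\ |\mathcal Dm|\le\tfrac1{40},\qquad|\mathcal D^ja|+|\mathcal D^jm|\le C_j\mu^{j-1}\quad(j\ge1).\tag{7}$$

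We do this first at the vertices, with $r_1\le1/M$. We then do it, with a smaller common radius, at all wall points at distance at least $r_1/4$ from the vertices. The radii depend only on $M$.

Choose a smooth partition $\sum\psi^2=1$ on $\bar D$, and choose $T_0$ small compared with the radii. We arrange that the $2T_0$-neighbourhood of each $\operatorname{supp}\psi$ either misses the wall or lies in one of these discs.

Both $F(\sqrt H)$ and $F_1(\sqrt H)$ are superpositions of $\cos(t\sqrt H)$ with $|t|\le T_0$. Between cutoffs we may therefore replace $D$ by the plane or by $\tilde D$. Up to a negligible error, $S_D=\sum\operatorname{Tr}\psi F\psi$. In the plane this trace is proportional to $\int_0^\infty xF(x)\,dx$, which is negligible. It remains to treat $\tilde D$.

*Step 2: Green's operator.* Cauchy's formula gives

$$F(\sqrt H)=\frac1{\pi i}\int_{\mathbb R+i}zF(z)G(z)\,dz,$$

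and likewise for $F_1$. By (3), the terms containing $h(-z-k)$ or its derivative vanish when the contour is moved upwards.

For (a) we integrate by parts, using $\partial_zG=2zG^2$. Let $\psi'$ be a smooth compactly supported cutoff that equals one within distance $T_0$ of $\operatorname{supp}\psi$. By (5),

$$\|\psi G(1-\psi')G\psi\|\le Ce^{-2T_0\operatorname{Im}z}.$$

Moving the contour upwards again shows that $\psi G^2\psi$ may be replaced by $\psi G\psi'G\psi$.

We claim that

$$\int_{\mathbb R+i}P(z)\,h_1(z-k)\,Z(z)\,dz\quad\text{is negligible}.\tag{8}$$

Here $h_1$ is a filter, $P$ is a polynomial with coefficients $O(k^C)$, and $Z$ is one of

$$Z=\operatorname{Tr}(\psi G\psi'G\psi),\qquad Z=\int_{\tilde D}(Gf)\,g.$$

The functions $f,g$ are *admissible*: they are supported in $r<r_1$, and on $\Gamma$ their $\mathcal D^j$-derivatives have $L^2$ norm at most $C_j\mu^j$. The first case of (8) proves (a).

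*Step 3: complex scaling.* For real $\theta$ let $a_\theta(x)=a(e^\theta x)$ and $m_\theta(x)=m(e^\theta x)$, and put

$$L_\theta=-\nabla\cdot a_\theta\nabla-z^2e^{2\theta}m_\theta:\ H_0^1(\Gamma)\to H^{-1}(\Gamma).$$

Let $X_\theta$ be the compression of $L_\theta^{-1}$ to a fixed large disc. Since $\Gamma$ is invariant under dilations,

$$Z=\operatorname{Tr}(X_\theta v_\theta X_\theta v'_\theta)\qquad\text{or}\qquad Z=\int_\Gamma(X_\theta v_\theta)\,v'_\theta.\tag{9}$$

In the first case $v_\theta(x)=e^{2\theta}(m\psi^2)(e^\theta x)$ and $v'_\theta(x)=e^{2\theta}(m\psi')(e^\theta x)$. In the second case $f,g$ replace $\psi^2,\psi'$.

The restriction of $H_0^1(\Gamma)$ to the disc has singular values $O(j^{-1/2})$. Hence $\|X_\theta\|_{HS}\le C\|L_\theta^{-1}\|$. In particular $Z$ is polynomially bounded on $\mathbb R+i$.

Now replace $a_\theta,m_\theta,v_\theta,v'_\theta$ by their Taylor polynomials of degree $n$ in $\theta$. Call the resulting right side of (9) $Z_n(\theta,z)$. Let $\theta$ be complex with $|\theta|\le\theta_0=k^{-1+\epsilon/2}$, so that $\mu|\theta|\le k^{-\epsilon/2}$. By (7), for large $k$ the polynomials satisfy

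$$|a_\theta-1|,\ |m_\theta-1|\le\tfrac1{20},\qquad|\operatorname{Im}a_\theta|,\ |\operatorname{Im}m_\theta|\le\tfrac1{20}|\operatorname{Im}\theta|.$$

Put $\omega=\arg z+\operatorname{Im}\theta$. If $\omega$ is small and $0\le\operatorname{Im}\theta\le2\omega$, it follows that

$$-\operatorname{Im}\big[e^{-i\omega}(L_\theta u,u)\big]\ge\frac\omega2\big(\|\nabla u\|^2+|ze^\theta|^2\|u\|^2\big).$$

For $|\operatorname{Re}z-k|\le k/2$ these conditions hold, with $\omega\ge c/k$, in two regions:

1. $\operatorname{Im}z=1$ and $\operatorname{Im}\theta\ge0$.
2. $\theta=i\theta_0/2$ and $-k\theta_0/10\le\operatorname{Im}z\le1$.

By the Lax–Milgram lemma, $Z_n$ is holomorphic there and bounded by $C_nk^C$. The exponent $C$ does not depend on $n$.

For real $\theta$ and $\operatorname{Im}z=1$, Taylor's theorem and the resolvent identity give $|Z_n-Z|\le C_nk^{C-n\epsilon/2}$. Apply the two-constants theorem in the half disc $|\theta|\le\theta_0$, $\operatorname{Im}\theta\ge0$. Seen from $i\theta_0/2$, its diameter has harmonic measure greater than $1/3$. Thus

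$$|Z_n(i\theta_0/2,z)-Z(z)|\le C_nk^{C-n\epsilon/6}.$$

In (8) we discard $|\operatorname{Re}z-k|>k/2$ and replace $Z$ by $Z_n(i\theta_0/2,z)$. Keeping the ends fixed, we push the contour down to $\operatorname{Im}z=-k\theta_0/10$. On the new contour $|z-k|\ge k^{\epsilon/2}/10$, so $h_1$ is negligible by (3). Since $n$ is arbitrary, (8) follows.

*Step 4: proof of (b).* Let $\chi$ be a smooth cutoff at scale $k^{-1/2}$ that equals one on the disc. Put $A=\chi F_1(\sqrt{H_D})\chi$ and $\tau=\|A\|$. Choose unit vectors with $Af=\tau g$ and $A^*g=\tau f$.

By (6), the $j$th derivatives of $\tau\chi f$ and $\tau\chi g$ are $O(k^{C+j})$. These functions are supported in $r\le Ck^{-1/2}$. Each application of $\mathcal D$ therefore costs at most a factor $C\max(k^{1/2},\mu)=C\mu$. After division by $k^C$ they are admissible. The second case of (8) shows that

$$\tau^3=\big(F_1(\sqrt{H_D})\,\tau\chi f,\ \tau\chi g\big)$$

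is negligible. ∎

### B. The wall layer

Let $u_j$ be orthonormal eigenfunctions of $H_D$. We divide its spectrum into

- *shells* $n\le k_j<n+1$, which cover $[k/2,2k)$, the outer two being truncated;
- *blocks* $\Lambda\le k_j<2\Lambda$ with $\Lambda=2k,4k,\dots$, together with the block $k_j<k/2$.

For shells and for the lowest block we set $\Lambda=k$. The next lemma is an estimate of Morawetz type [19].

**Lemma 2.** *Let $u$ be spanned by the eigenfunctions of one shell, and fix $A$. Consider the points with $d\le A/k$ at distance at least $1/(2M)$ from the vertices. The integral of $|u|^2$ over these points is at most $C_Ak^{-1}\|u\|^2$.*

*Proof.* Take $u$ real and normalized. Then $f=(-\Delta-n^2)u$ and $\nabla u$ have norm $O(k)$.

Let $\varrho\ge0$ be a fixed smooth cutoff that equals one on the region in question. It is supported in a collar of the wall that avoids the vertices, where $|\nabla d|=1$ and $|\nabla^2d|\le C$. Put

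$$y=1+kd,\qquad W=\varrho\,ky^{-2},\qquad J=\int\varrho\,k^3y^{-4}u^2.$$

The field $Y=\varrho(1-1/y)\nabla d$ is bounded and vanishes on the wall. Its derivative is $W\,\nabla d\otimes\nabla d+O(1)$. Also $\Delta W=6\varrho k^3y^{-4}+O(k^2)$.

Write $\partial_d=\nabla d\cdot\nabla$. Integrating $f$ against $Y\cdot\nabla u$, and then against $Wu$, gives

$$\int W(\partial_du)^2=\frac12\int W(|\nabla u|^2-n^2u^2)+O(k^2)=\frac14\int u^2\Delta W+O(k^2)=\frac32J+O(k^2).$$

One more integration by parts, in the cross term, yields

$$0\le\int W\Big(\partial_du-\frac{3k}{2y}u\Big)^2=\frac32J-\frac92J+\frac94J+O(k^2).$$

Hence $J=O(k^2)$, which proves the lemma. ∎

For a rough cavity define

$$B=(H_D+k^2)^{-1},\qquad B_\Omega=(H_\Omega+k^2)^{-1},\qquad V=B-B_\Omega,$$

where $B_\Omega$ is extended by zero to $L^2(D)$. These operators are Hilbert–Schmidt, with norms bounded by a constant.

Let $q(u)=\|\nabla u\|^2+k^2\|u\|^2$. The function $B_\Omega f$ is the $q$-orthogonal projection of $Bf$ onto $H_0^1(\Omega)$. Therefore $0\le V\le B$ and

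$$\|V^{1/2}f\|^2=\min_{v\in H_0^1(\Omega)}q(Bf-v).\tag{10}$$

This formula is the reason why $E$ needs no regularity.

**Lemma 3.** *Let $\Pi$ project onto a shell or a block. Put $\xi=1/k$ for a shell and $\xi=1$ for a block. Then*

$$\|V^{1/2}\Pi\|^2\le C\xi\delta/\Lambda,\qquad\|V^{1/2}\Pi\|_{HS}^2\le C\xi\sigma.$$

*Proof.* The function

$$\chi=\max\big(0,\,1-2\operatorname{dist}(x,E)/d(x)\big)$$

equals one on $E$, vanishes outside $E^*$, and obeys $|\nabla\chi|\le3/d$. For $u\in\operatorname{ran}\Pi$, the function $(1-\chi)u$ is continuous and vanishes on $\partial\Omega$. It is therefore an allowed choice of $v$ in (10). Since $\|B\Pi\|\le C\Lambda^{-2}$, it remains to bound $q(\chi u)$.

Integrate along the segment from $x$ to the nearest wall point. This bounds $|u(x)|/d(x)$ by the mean of $|\nabla u|$ on that segment. By (6), combined with Lemma 2 in the case of a shell, all these segments carry the bound

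$$|\nabla u|^2\le C\xi\Lambda^4\|u\|^2.$$

Since this holds for every $u\in\operatorname{ran}\Pi$, it gives $\sum_j|\nabla u_j|^2\le C\xi\Lambda^4$ for the sum over the shell or block. As $kd\le1$ on $E^*$, we obtain $\sum_jq(\chi u_j)\le C\xi\Lambda^4\sigma$. This is the second estimate.

For the first estimate, suppose that $\Lambda\delta\le1$. Cover $E^*$ by discs of radius $1/\Lambda$ with bounded overlap. Each meets $E^*$ in an area of at most $C\delta/\Lambda$. Apply (6) in each disc and sum, using Lemma 2 for a shell. The result is $q(\chi u)\le C\xi\delta\Lambda^3\|u\|^2$, as required.

The case $\Lambda\delta>1$ occurs only for blocks. There $V\le B$ gives the bound $C\Lambda^{-2}\le C\delta/\Lambda$. ∎

## IV. Length spectra and missed levels

### A. Influence of rough walls

For a level $k_j$ of the template we define the first-order shift

$$\Delta k_j=\frac1{2k_j}\min_{v\in H_0^1(\Omega)}q(u_j-v).$$

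It takes the place of Hadamard's formula, which has no meaning for a general set $E$.

**Theorem 1.** *Let $\Omega$ be a rough cavity with template $D$. The following hold up to negligible errors.*

*(a) For every filter,*

$$S_\Omega(k)=S_D(k)+\sum_jh'(k_j-k)\,\Delta k_j+O(k^3\delta\sigma\log k).\tag{11}$$

*(b) For every short filter,*

$$S_\Omega(k)=O(k^3\delta\sigma\log k).\tag{12}$$

The error is at most $Ck^3\delta^2\log k$. It tends to zero for $\delta\ll k^{-3/2}(\log k)^{-1/2}$, although individual levels may then move by many spacings.

*Proof of (a).* We use a second-order trace identity of Koplienko's type [20]. Take the rectangle with horizontal sides $\operatorname{Im}z=\pm1$ and vertical sides $\operatorname{Re}z=k_\pm$, where $k/4\le\pm(k_\pm-k)\le k/3$. Choose $k_\pm$ at distance at least $c/k$ from both spectra. Levels outside the rectangle contribute negligibly to (11).

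Put

$$\zeta=(z^2+k^2)^{-1},\qquad\rho=(\zeta-B)^{-1},\qquad\rho_1=(\zeta-B_\Omega)^{-1}.$$

The resolvent identity gives

$$\rho_1-\rho+\rho V\rho=\rho V\rho_1V\rho,\tag{13}$$

and the right side is of trace class. Multiply by $h(z-k)\,d\zeta/2\pi i$, integrate around the rectangle, and take the trace.

The first two terms give $S_\Omega-S_D$. In the basis $u_j$, the third gives the residues

$$-h'(k_j-k)\,\frac{(k_j^2+k^2)^2}{2k_j}\,(Vu_j,u_j)=-h'(k_j-k)\,\Delta k_j,$$

where we used (10). It remains to estimate the right side of (13). On the vertical sides its trace is $O(k^C)$, while $h$ is negligible.

On the horizontal sides put $K(z)=V^{1/2}\rho V^{1/2}$. The operator $\rho$ multiplies $u_j$ by

$$\frac{(z^2+k^2)(k_j^2+k^2)}{k_j^2-z^2}.$$

On shell $n$ this factor is $O(k^3/l)$ and its $z$-derivative is $O(k^3/l^2)$, where $l=1+|n-\operatorname{Re}z|$. On blocks the two bounds are $O(k^2)$ and $O(k)$. Summing over shells and blocks with Lemma 3 gives

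$$\|K\|\le Ck\delta\log k,\qquad\|K\|_{HS}\le C\sqrt{k^3\delta\sigma}\,\log k,\qquad\|\partial_zK\|_{HS}\le C\sqrt{k^3\delta\sigma}.$$

In particular $\|K\|\le1/2$ for large $k$. Now

$$V^{1/2}\rho_1V^{1/2}=(1+K)^{-1}K,\qquad V^{1/2}\rho^2V^{1/2}=-\partial_\zeta K.$$

Hence

$$\operatorname{Tr}(\rho V\rho_1V\rho)\,d\zeta=-\operatorname{Tr}\big[(1+K)^{-1}K\,\partial_zK\big]\,dz.$$

The last trace is $O(k^3\delta\sigma\log k)$, and $h$ is integrable. This proves (11).

*Proof of (b).* By Lemma 1(a), $S_D$ is negligible. Up to a negligible error, the sum in (11) equals $\operatorname{Tr}(VF_1)$, where $F_1=F_1(\sqrt{H_D})$ has trace norm $O(k^C)$.

Divide $D$ by a square grid of side $r=k^{-1/2}$ into cells $Q$ with indicators $1_Q$. Then

$$\operatorname{Tr}(VF_1)=\sum_{Q,Q'}\operatorname{Tr}(1_QV1_{Q'}\,1_{Q'}F_11_Q).$$

Waves in $D$ and in $\Omega$ agree until they reach $E$. Equation (5) at $z=ik$ therefore gives

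$$\|1_QV1_{Q'}\|\le2k^{-2}e^{-k\ell},$$

where $\ell$ is the largest of the three distances between $Q$, $Q'$ and $E$. Terms with $\ell>r$ are negligible.

In every other term, both cells lie in a disc as in Lemma 1(b). Such a term is bounded by $\|V\|_{HS}\|\chi_pF_1\chi_p\|_{HS}$. It is negligible, because the squared Hilbert–Schmidt norm is at most the operator norm times the trace norm. There are only $O(k^2)$ terms. ∎

### B. Walls of bounded curvature

We now consider one fixed cavity at all wave numbers.

**Theorem 2.** *Let $\partial\Omega$ be an $M$-wall whose arcs are $C^\infty$, up to their end points, within distance $1/M$ of the vertices. There is $T_0>0$, depending only on $M$, such that $S_\Omega(k)=O(\eta)$ for every filter with $T\le T_0$. For every $\epsilon>0$ one may take*

$$\eta=\begin{cases}k^{-1+\epsilon}&\text{in general},\\ k^{-1-2b+\epsilon}&\text{if }\kappa\text{ is }b\text{-Hölder on each arc},\ 0<b\le1,\\ k^{-2+\epsilon}&\text{if }\kappa\text{ has bounded variation}.\end{cases}\tag{14}$$

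*The constants depend on the wall only through $M$, its smoothness bounds near the vertices, and the Hölder norm or total variation of $\kappa$.*

*Proof.* Let $\gamma(s)$ be the arclength parametrization. With a fixed cutoff write $\gamma=\gamma_0+\gamma_1$, where $\gamma_0$ is smooth on each arc and $\gamma_1\in C^{1,1}$ vanishes near the vertices.

Mollify $\gamma_1$ with a kernel that is supported in $|s|\le1/\mu$ and reproduces quadratic polynomials. This changes $\gamma$ by an amount $e(s)$. By Taylor's theorem, $|e(s)|$ is at most $C\mu^{-2}$ times the oscillation of $\gamma_1''$ on $[s-1/\mu,s+1/\mu]$.

Let $\omega(s)$ be the oscillation of $\gamma_1''$ on $[s-2/\mu,s+2/\mu]$. Average $C'\mu^{-2}\omega$ with a smooth nonnegative kernel supported in $|s|\le1/\mu$. For large $C'$ this gives a function $p(s)\ge4|e(s)|$ with $|p^{(j)}|\le C_j\mu^{j-2}$.

Let $\mathbf n$ be a fixed smooth unit field within $30^\circ$ of the outer normal on the support of $p$. The curve $\gamma+e+p\,\mathbf n$ has the following properties.

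- It is $C^1$-close to $\gamma$, coincides with it near the vertices, and satisfies (1).
- Its signed distance from $\partial\Omega$, counted outwards, lies between $0$ and $2p$.

It therefore bounds a template $D\supset\Omega$, with a larger $M$ that depends only on the original one.

The set $E^*$ is covered by discs of radius $Cp(s)$ about $\gamma(s)$, and $p$ has small slope. Hence

$$\delta\le C\mu^{-2}\sup\omega,\qquad\sigma\le C\mu^{-2}\int\omega\,ds.$$

In general $\omega=O(1)$. In the Hölder case $\omega=O(\mu^{-b})$. For bounded variation $\int\omega\,ds=O(1/\mu)$. Inserting these bounds in (12) and renaming $\epsilon$ gives (14). ∎

For the quarter stadium we take the three corners as vertices and regard the junction of line and circle as part of an arc. Smoothing the junction over any length, however short, keeps the variation of $\kappa$ bounded. So do inexact corner angles and a tilt of the straight walls. These are the imperfections named in [3]. The ideal stadium and all these real versions thus obey the same sum rules, with the uniform error $O(k^{-2+\epsilon})$.

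### C. Missed and spurious levels

Let $\eta\to0$ be a bound for the sums with short filters, as supplied by (12) or (14), and not smaller than some power of $1/k$. The bound is uniform over bounded families of filters.

Fix a closed interval $I\subset(0,T_0)$. Choose a window $w$ with $w(0)=1$ such that $w(x)e^{-itx}$ is a short filter for every $t\in I$. A list of wave numbers $k'_j$ *passes the test* at $k$ if

$$\Big|\sum_jw(k'_j-k)\,e^{-itk'_j}\Big|\le C_0\eta\qquad\text{for all }t\in I.\tag{15}$$

We take $C_0$ so large that the true spectrum passes.

Fix $\Delta>6\pi/|I|$. A *correction* is a measure $\nu=\sum\pm\delta_x$ whose points are at least $\Delta$ apart. Its positive atoms add missed levels to a list, and its negative atoms remove spurious ones.

**Theorem 3.** *(a) Suppose that a list consists of all levels with $|k_j-k|\le k^\epsilon$ except one, $k_*$. Let $h$ be a short filter with $|h(k_*-k)|\ge1/2$. Then*

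$$k_*=\frac{\sum'k_j\,h(k_j-k)}{\sum'h(k_j-k)}+O(\eta),\tag{16}$$

*where the sums run over the list. The denominator has modulus at least $1/2-O(\eta)$, whereas it is $O(\eta)$ for a complete list.*

*(b) Suppose that a correction $\nu$ turns a list into the true spectrum, and that another correction $\nu'$ also makes it pass the test. Then each point $x$ of $\nu$ with $|w(x-k)|\ge1/2$ lies within $O(\eta)$ of a point of $\nu'$ of the same sign, and conversely.*

*Proof.* (a) Put $x_*=k_*-k$. It is bounded, by (3). Both $h$ and $xh$ are short filters, and levels outside the window are negligible. Therefore

$$\sum{}'h(k_j-k)=-h(x_*)+O(\eta),\qquad\sum{}'(k_j-k)\,h(k_j-k)=-x_*h(x_*)+O(\eta).$$

Division gives (16). This is the simplest case of Prony's method.

(b) We use Ingham's inequality [21]. If the points $y$ are $\Delta$-separated and the interval $J$ is longer than $2\pi/\Delta$, then

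$$\int_J\Big|\sum c_ye^{-ity}\Big|^2dt\ge c\sum|c_y|^2.$$

By duality there is a function $g(y)=\int_J\hat g(t)e^{-ity}dt$ with $\|\hat g\|_2\le C$ that equals one at any prescribed point of the set and vanishes at the others.

Let $x'$ be a point of $\nu'$ nearest to $x$. Construct $g_1$ for the support of $\nu$. Construct $g_2$ for the support of $\nu'$ with $x'$ replaced by $x$, a set that is $\Delta/2$-separated. In both cases the prescribed point is $x$.

Since $|I|>6\pi/\Delta$, we can arrange that $g=g_1g_2$ has its frequencies in a closed interval in the interior of $I$. For small $\tau$, the function $g(y)\sin\tau(y-x)$ also has its frequencies in $I$. Integrate the difference of the two sums (15) against the Fourier transforms of these two functions. This gives

$$\nu(\{x\})\,w(x-k)-\nu'(\{x'\})\,g(x')\,w(x'-k)=O(\eta),$$

$$g(x')\,w(x'-k)\sin\tau(x'-x)=O(\eta).$$

If $\nu'=0$, the same argument with $g_2$ a pure exponential gives $w(x-k)=O(\eta)$, which is impossible. So $x'$ exists, and the first relation gives $|g(x')w(x'-k)|\ge1/4$.

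As $g$ is bounded and $w$ decays, $|x'-x|\le C_1$, with $C_1$ independent of $\tau$. For $\tau\le1/C_1$ the second relation yields $|x'-x|=O(\eta)$. The first then shows that the signs agree. The converse follows by symmetry. ∎

The mean spacing is $2\pi/(|\Omega|k)$. Equation (16) therefore locates a missed level within $O(k^\epsilon)$ spacings if the curvature is merely bounded. For the real stadia of Sec. IV B the error is $O(k^{-1+\epsilon})$ spacings. Neither the area nor the perimeter enters.

Part (b) allows of order $k$ defects among the roughly $k^2$ levels below $k$. This order is the limit of the test. By Poisson summation, an equidistant sequence with step less than $2\pi/T_0$ contributes nothing to any short filter.

### D. Influence of measuring errors

Suppose that the levels of a cavity as in Theorem 2 are measured with independent errors $e_j$. Let these have mean zero and variance $s^2$, with $|e_j|\le Cs\le1/k$. A unit interval near $k$ contains $O(k\log k)$ levels [12]. Taylor's theorem therefore gives

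$$S^{\rm meas}(k)=\sum_jh'(k_j-k)\,e_j+O(\eta+s^2k\log k).$$

The first term has variance $s^2\sum_j|h'(k_j-k)|^2=O(s^2k\log k)$.

For the real stadia, (16) thus remains accurate to a fraction of a spacing, with probability tending to one, if $s\ll k^{-3/2}(\log k)^{-1/2}$. Conversely, for a complete list the mean square of $S^{\rm meas}$ determines $s$ whenever the first term dominates. The direct comparison in [3] gave no access to this accuracy.

## V. Conclusion

Imperfections of depth $\delta$ change the length spectrum of a billiard by a linear term and a remainder $O(k^3\delta^2\log k)$. At short lengths only the remainder survives. Real and ideal stadia therefore satisfy the same parameter-free sum rules. These detect isolated missed or spurious levels and recover their positions to a vanishing fraction of the mean spacing. For $C^\infty$ walls the gap is classical [10]. The quadratic bound for arbitrary roughness, the estimates (14), and their use for individual levels are new to our knowledge.

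The statements are asymptotic. We have not evaluated the constants or applied the formulas to data. We do not claim that the exponents are optimal, or that $T_0$ reaches the shortest periodic orbit. Roughness next to a vertex is excluded, and the stability of the spacing distribution observed in [3] is not proved here.
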